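\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\qv}{\langle B\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Fully Nonlinear Backward SDE and Path Dependent PDE in $G$-Sobolev Spaces: the Optimal H\"older Exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the path dependent PDE
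\[
D_tu+G(D_x^2u)+f(t,\omega,u,D_xu,D_x^2u)=0,\qquad u(T,\omega)=\xi(\omega),
\]
which Peng and Song identified with a backward SDE driven by $G$-Brownian motion. They obtained weak solutions when $f$ does not depend on $D_x^2u$. We remove this restriction, in every dimension and without convexity. If $F=G+f$ is dominated by $G$ and H\"older continuous of order $2/3$ in the path, for the supremum norm, then every $\xi\in L_G^\beta$, $\beta>1$, has a unique weak solution, and this solution is a limit of exact $W_G^{1,2;p}$-solutions. If $F$ is convex in $D_x^2u$, the order $1/2$ suffices. Both exponents are optimal: below either of them existence fails in the corresponding class. Without domination, uniqueness fails.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 60G65, 35K55.

\section{Introduction}

Let $B$ be a one-dimensional $G$-Brownian motion, with $G(\gamma)=\frac12(\overline\sigma^2\gamma^+-\underline\sigma^2\gamma^-)$, and let $v$ be a smooth solution of $\partial_tv+F(\partial_x^2v)=0$. By It\^o's formula, the function of paths $u(t,\omega)=v(t,\omega(t))$ satisfies
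\begin{equation}\label{fwd0}
du_t=-F(\eta_t)dt+Z_tdB_t+\tfrac12\eta_td\qv_t ,
\end{equation}
where $Z$ and $\eta$ are the first two space derivatives of $v$ along the path. In the $G$-Sobolev space $W_G^{1,2;p}(0,T)$ of Peng and Song \cite{PS}, the coefficients of any $G$-It\^o process are its derivatives. So (\ref{fwd0}) means $D_tu+F(D_x^2u)=0$, whether or not $u$ comes from a function $v$. More generally, with $F=G+f$, they showed that the path dependent PDE
\begin{equation}\label{PPDE}
D_tu+F(t,\omega,u,D_xu,D_x^2u)=0,\qquad u(T,\omega)=\xi(\omega),
\end{equation}
is equivalent to the backward SDE
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,\eta_s)ds-\int_t^TZ_sdB_s-(K_T-K_t),
\]
where $K_t=\frac12\int_0^t\eta_sd\qv_s-\int_0^tG(\eta_s)ds$. This equivalence does not provide a solution. For $f$ independent of $\eta$, they obtained unique weak solutions from \cite{HJPS}, by allowing $K$ to be any non-increasing $G$-martingale.

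When $f$ depends on $\eta$, no formulation through a triple $(Y,Z,K)$ can work in general. Already for $F(\gamma)=\frac12\ba\gamma$, the natural solution with $\xi=\varphi(\qv_T)$ is $\varphi(\qv_t+\ba(T-t))$, and this need not be a semimartingale (Remark \ref{rem:weak}). We therefore retain only the other description of weak solutions in \cite{PS}: they are limits of $W_G^{1,2;p}$-processes which solve the equation asymptotically.

Suppose that $G$ is non-degenerate, and that $F$ is Lipschitz in $(y,z)$ and dominated by $G$, that is, $F(\gamma)-F(\gamma')\le G(\gamma-\gamma')$. Then weak solutions are unique and satisfy a comparison principle. Domination cannot be dropped (Proposition \ref{prop:dom}). Existence is decided by the exponent $\theta$ in the condition
\[
|F(t,\omega,y,z,\gamma)-F(t,\omega',y,z,\gamma)|\le\ell\,\sup_{s\le t}|\omega(s)-\omega'(s)|^\theta\,(1+|y|+|z|+|\gamma|).
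\]
Theorems \ref{thm:main} and \ref{thm:sharp} give the following picture.
\begin{center}
\begin{tabular}{l|c|c}
class of generators & always well posed & counterexample\\ \hline
general & $\theta\ge 2/3$ & $\theta<2/3$\\
convex in $\gamma$ & $\theta\ge 1/2$ & $\theta<1/2$\\
Isaacs, with bounded costs & $\theta>1/2$ & $\theta<1/2$
\end{tabular}
\end{center}
The positive results hold in every dimension. In the convex case one may add to $F$ any generator allowed in \cite{HJPS}, so the existence and uniqueness theorem of \cite{PS} is a special case. We do not decide the value $\theta=1/2$ in the last line, and we do not treat degenerate $G$.

The proof has three parts. A feedback between a subsolution and a supersolution produces an exact solution, without any convexity. Sub- and supersolutions come from cylinder equations, and their distance is estimated independently of the number of time steps. At the critical exponent this estimate does not tend to zero, but on a short interval it halves the error, and we iterate.

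Within the $G$-Sobolev theory, the weak space of \cite{PS} was characterized by Song \cite{S19}, still for $f$ independent of $\eta$. Peng, Song and Zhang \cite{PSZ} constructed $\eta$ for $f=0$ and a subclass of terminal values, and Song \cite{S26} recently showed that $\eta\in M_G^1$ need not exist. For $F=F(\gamma)$, the conditional nonlinear expectations of \cite{P19} are built from cylinder viscosity solutions; see \cite{LH} for the convex case with a running term. The viscosity theory of \cite{ETZ,RTZ} allows non-convex $F$, but it requires continuity in $\omega$ uniformly in $\gamma$, which excludes a term $\ba(t,\omega)\gamma$. Zhou \cite{Zh} allows such terms in Bellman equations with Lipschitz coefficients. Second order BSDEs \cite{STZ,PTZ} treat convex generators with rough data. There a minimality condition selects the solution, which is not required to lie in $S_G^p$. The closest result on H\"older coefficients that we know is due to Kulik and Scheutzow \cite{KS}: weak uniqueness for non-degenerate delay equations when $\theta>1/2$. Their generalized coupling suggested our Lemma \ref{lem:gap}, whose matrix estimate comes from Ishii and Lions \cite{IL}. Reading (\ref{fwd0}) forwards, with $(Z,\eta)$ as a control, goes back to \cite{CSTV,KoSe}.

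Section 2 fixes the spaces and the assumptions. Section 3 treats uniqueness, Section 4 existence, and Section 5 the counterexamples. The Appendix states the known results that we use.

\section{Definitions and notations}

We work in the framework of \cite{P19,DHP}. Fix $d\ge1$, $T>0$ and $\beta>1$. Let $B$ be the canonical process on $\Omega=C_0([0,T];\R^d)$, and put $\|\omega\|_t=\sup_{s\le t}|\omega(s)|$. On the space $\mathbb S(d)$ of symmetric matrices, $\gamma:\gamma'=\tr(\gamma\gamma')$ and $|\gamma|$ is the operator norm. Let
\[
G(\gamma)=\tfrac12\max_{\ba\in\Sigma}\ba:\gamma ,
\]
where $\Sigma$ is compact and convex, and $\underline\sigma^2I\le\ba\le\overline\sigma^2I$ on $\Sigma$ with $\underline\sigma>0$. With $\lambda=\underline\sigma^2/2$ we have
\begin{equation}\label{ell}
G(-\gamma)\le-\lambda\tr\gamma\qquad\text{for }\gamma\ge0 .
\end{equation}
The $G$-expectation is $\E=\sup_{P\in\mathcal P}E_P$, where $\mathcal P$ consists of the laws under which $B$ is a martingale with $d\qv_t/dt\in\Sigma$. We write $\E_t$ for the conditional $G$-expectation and $\|X\|_p=\E[|X|^p]^{1/p}$. Relations between random variables hold $P$-a.s.\ for every $P\in\mathcal P$.

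The space $Lip(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its completion under $\|\cdot\|_p$ is $L_G^p(\Omega_t)$. A step process is adapted and piecewise constant on a deterministic partition, with values in $Lip(\Omega_T)$. The completions of the step processes under $\E[\int|\eta|^pdt]^{1/p}$ and $\|(\int|Z|^2dt)^{1/2}\|_p$ are $M_G^p$ and $H_G^p$. The completion of the continuous cylinder processes under $\|\sup_t|u_t|\|_p$ is $S_G^p$. A bounded element of $M_G^1$ lies in every $M_G^p$ and $H_G^p$. On an interval $[a,b]$ we put
\[
I_t(Z,\eta)=\int_a^tZ_s\cdot dB_s+\frac12\int_a^t\eta_s:d\qv_s .
\]

\begin{definition}
For $p>1$, $W_G^{1,2;p}(0,T)$ is the space of processes $u_t=u_0+\int_0^t\alpha_sds+I_t(Z,\eta)$ with $\alpha,\eta\in M_G^p$ and $Z\in H_G^p$. We write $(D_tu,D_xu,D_x^2u)=(\alpha,Z,\eta)$.
\end{definition}

For $d=1$ and $\underline\sigma<\overline\sigma$ this is the space of \cite[Section 4]{PS}, and the derivatives are unique. In general the notation refers to a chosen representation; uniqueness of the representation is never used.

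\medskip
\noindent\textbf{Assumption 1.} The generator $F(t,\omega,y,z,\gamma)$ is progressively measurable, and
\begin{description}
\item[(H1)] $F(\cdot,y,z,\gamma)\in M_G^\beta(0,T)$ for all $(y,z,\gamma)\in\R\times\R^d\times\mathbb S(d)$;
\item[(H2)] $F(t,\omega,y,z,\gamma)-F(t,\omega,y',z',\gamma')\le G(\gamma-\gamma')+L(|y-y'|+|z-z'|)$ for all values of the arguments.
\end{description}

Such an $F$ is Lipschitz in $(y,z,\gamma)$, say with constant $C$. If $\Lambda=(Y,Z,\eta)\in M_G^\beta$, then $F(\cdot,\Lambda)\in M_G^\beta$. Indeed, it is the limit of $\min_i\{F(\cdot,\Lambda^i)+C|\Lambda-\Lambda^i|\}$ along finer and larger finite nets $\{\Lambda^i\}$.

\begin{definition}
A \emph{control} on $[a,b]$ is a pair $(Z,\eta)$ of bounded processes in $M_G^1(a,b)$. A \emph{regular solution} is a process $Y\in S_G^\beta(a,b)$ such that, for some control,
\begin{equation}\label{fwd}
Y_t=Y_a-\int_a^tF(s,Y_s,Z_s,\eta_s)ds+I_t(Z,\eta).
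\end{equation}
\end{definition}

By Picard iteration, each $Y_a\in L_G^\beta(\Omega_a)$ and each control determine one regular solution. A regular solution on $[0,T]$ belongs to $W_G^{1,2;\beta}(0,T)$ and solves (\ref{PPDE}) exactly, with its own terminal value.

\section{Weak solutions in $S_G^p(0,T)$}

In this section $1<p<\beta$, and Assumption 1 holds unless stated otherwise.

\subsection{Definition and uniqueness}

\begin{definition}
A process $u\in S_G^p(0,T)$ with $u_T=\xi$ is a \emph{weak solution} of (\ref{PPDE}) if there are $u^n\in W_G^{1,2;p}(0,T)$ such that $u^n\to u$ in $S_G^p$ and
\[
\Big\|\int_0^T\big|D_tu^n+F(t,u^n,D_xu^n,D_x^2u^n)\big|\,dt\Big\|_p\to0 .
\]
\end{definition}

\begin{lemma}\label{lem:reg}
Every weak solution is a limit of regular solutions in $S_G^p$.
\end{lemma}

\begin{proof}
Let $v\in W_G^{1,2;p}$ have residual $\rho=D_tv+F(\cdot,v,D_xv,D_x^2v)$. Let $Y$ be the regular solution with $Y_0=v_0$ and a step control $(Z,\eta)$. Put $\hat Z=Z-D_xv$ and $\hat\eta=\eta-D_x^2v$. Gronwall's lemma gives
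\[
\sup_t|Y_t-v_t|\le C\Big(\int_0^T(|\rho|+|\hat Z|+|\hat\eta|)dt+\sup_t|I_t(\hat Z,\hat\eta)|\Big).
\]
We may take $(\hat Z,\hat\eta)$ arbitrarily small in $H_G^p\times M_G^p$. The BDG inequality concludes the proof.
\end{proof}

\begin{theorem}\label{thm:uniq}
Let $u,u'$ be weak solutions for $(F,\xi)$ and $(F',\xi')$, and let $F\le F'+g$ with $0\le g\in M_G^\beta$. Then
\begin{equation}\label{apriori}
\big((u_t-u_t')^+\big)^p\le C\,\E_t\Big[\big((\xi-\xi')^+\big)^p+\int_t^Tg_s^pds\Big],
\end{equation}
where $C=C(p,L,\lambda,T)$. In particular, weak solutions are unique and depend monotonically on the data. If $|F-F'|\le g$ and $\xi,\xi'\in L_G^\beta$, then
\begin{equation}\label{stab}
\|u-u'\|_{S_G^p}\le C_{p,\beta}\big(\|\xi-\xi'\|_\beta+\|g\|_{M_G^\beta}\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reg} it suffices to prove (\ref{apriori}) for regular solutions. Let $W$ be their difference and $(\hat Z,\hat\eta)$ the difference of their controls. Put $m(y)=\frac12(y+\sqrt{y^2+\eps^2})$ and $\phi=m^p$. Since $m'=m/\sqrt{y^2+\eps^2}\in(0,1)$ and $m''>0$,
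\[
|y|\phi'\le p\phi,\qquad(\phi')^2\le\tfrac p{p-1}\phi\phi'',\qquad\phi'g\le(p-1)\phi+g^p .
\]
By It\^o's formula and (H2), with $\phi$ and its derivatives evaluated at $W$,
\[
d\phi\ge dM+\big[\lambda\phi''|\hat Z|^2-\phi'(L|W|+L|\hat Z|+g)\big]dt\ge dM-(C\phi+g^p)dt ,
\]
where $dM=dI(\phi'\hat Z,\phi'\hat\eta)-G(\phi'\hat\eta)dt$. By (A1), $\int e^{Cs}dM_s$ is a $G$-martingale. Multiply by $e^{Cs}$, integrate over $[t,T]$, apply $\E_t$ and let $\eps\to0$. This proves (\ref{apriori}). Estimate (\ref{stab}) follows from (\ref{apriori}) and (A2).
\end{proof}

\begin{proposition}\label{prop:dom}
Let $F=F(\gamma)$ be any function which violates (H2). Then (\ref{PPDE}) has two different $W_G^{1,2;p}$-solutions for some terminal value.
\end{proposition}

\begin{proof}
Let $c=F(\gamma_1)-F(\gamma_2)-G(\gamma_1-\gamma_2)>0$, and put $v_t^i=\frac12\gamma_i:\qv_t-F(\gamma_i)t$. The process $W=cT+v^1-v^2$ decreases with slope at most $-c$, so $W_T\le0$. The process $\min(1,nW^+)$ differs from $1_{\{W>0\}}$ during a time at most $1/(nc)$, so $1_{\{W>0\}}\in M_G^p$. Hence $v^2+W^+$ is a solution, with second derivative $\gamma_1$ on $\{W>0\}$ and $\gamma_2$ elsewhere. It agrees with the solution $v^2$ at time $T$ but not at time $0$.
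\end{proof}

\begin{remark}\label{rem:weak}
Let $d=1$, $\underline\sigma<\overline\sigma$ and $F(\gamma)=\frac12\ba\gamma$ with $\ba\in\Sigma$. The process $u_t=\varphi(\qv_t+\ba(T-t))$ is a regular solution for smooth $\varphi$, hence a weak solution for continuous $\varphi$. Under a constant variance different from $\ba$ it is deterministic, and it has infinite variation if $\varphi$ is nowhere differentiable. For $F=G$, $\ba=\overline\sigma^2$ and non-decreasing $\varphi$, the same process is a weak solution. If $\varphi$ is a Cantor function on $[\underline\sigma^2T,\overline\sigma^2T]$, then $u$ is singular in $t$ under the variance $\underline\sigma^2$. Thus $W_G^{1,2;p}$-solutions need not exist even for $f=0$, as \cite{S26} shows by a different example.
\end{remark}

\subsection{From sub- and supersolutions to solutions}

\begin{lemma}\label{lem:feedback}
Assume $F(\cdot,0,0,0)=0$. On $[a,b]$ let $U_t^\pm=U_a^\pm+\int_a^t\alpha_s^\pm ds+I_t(Z^\pm,\eta^\pm)$, with bounded initial values in $L_G^1(\Omega_a)$ and bounded coefficients in $M_G^1$. Suppose that
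\[
\pm\big(\alpha^\pm+F(\cdot,U^\pm,Z^\pm,\eta^\pm)\big)\le g,\qquad g\ge0,
\]
and put $\Delta=\sup_t(U_t^+-U_t^-)^+$. Then for every $\eps>0$ there is a regular solution $Y$ such that
\[
U^+-e^{L(b-a)}\Big(\eps+\int_a^bg\,dt\Big)\le Y\le U^-+e^{L(b-a)}\Big(\Delta+\int_a^bg\,dt\Big).
\]
\end{lemma}

\begin{proof}
Solve (\ref{fwd}) with $Y_a=U_a^+$ and the feedback
\[
(Z,\eta)=\chi\,(Z^+,\eta^+)+(1-\chi)(Z^-,\eta^-),\qquad\chi=\min\{1,(U^+-Y)^+/\eps\}.
\]
The coefficients of this $G$-SDE are Lipschitz in $Y$. For fixed $Y=y$ they are bounded and lie in $M_G^1$. So Picard iteration gives a solution in every $S_G^q$, and it is a regular solution.

Under each $P\in\mathcal P$, a continuous martingale is constant on every interval where its quadratic variation is constant. We may therefore argue path by path.

On an interval where $U^+-Y\ge\eps$, the control is $(Z^+,\eta^+)$, and
\[
d(U^+-Y)=\big(\alpha^++F(t,Y,Z^+,\eta^+)\big)dt\le\big(g+L(U^+-Y)\big)dt .
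\]
Gronwall's lemma, started at the last time when $U^+-Y=\eps$, gives the lower bound.

On an interval where $Y-U^-\ge\Delta$ we have $Y\ge U^+$. So the control is $(Z^-,\eta^-)$, and $d(Y-U^-)\le(g+L(Y-U^-))dt$. Since $Y_a-U_a^-\le\Delta$, the upper bound follows in the same way.
\end{proof}

\section{Fully nonlinear path dependent PDEs}

\subsection{The existence theorem}

\noindent\textbf{Assumption 2.} $F=\Phi(t,\omega,y,z,\gamma)+f_0(t,\omega,y,z)$. Here $\Phi$ satisfies Assumption 1, and $f_0$ satisfies (H1) and is uniformly Lipschitz in $(y,z)$. Whenever $\|\omega-\omega'\|_t\le1$,
\begin{equation}\label{holder}
|\Phi(t,\omega,y,z,\gamma)-\Phi(t,\omega',y,z,\gamma)|\le\ell\|\omega-\omega'\|_t^\theta(1+|y|+|z|+|\gamma|).
\end{equation}
Moreover, one of the following holds:
\begin{description}
\item[(a)] $\theta\ge2/3$, and $f_0$ does not depend on $z$;
\item[(b)] $\theta>1/2$, $f_0$ does not depend on $z$, and for $1\le\mu\le2$
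\[
|\Phi(t,\omega,y,z,\mu\gamma)-\mu\Phi(t,\omega,y,z,\gamma)|\le\ell(\mu-1)(1+|y|+|z|);
\]
\item[(c)] $\theta\ge1/2$, and $\Phi$ is convex in $\gamma$.
\end{description}

\begin{theorem}\label{thm:main}
Under Assumption 2, the terminal values of regular solutions are dense in $L_G^\beta(\Omega_T)$. For every $\xi\in L_G^\beta(\Omega_T)$ there is a process $u$ which is the unique weak solution of (\ref{PPDE}) in $S_G^p(0,T)$ for all $p\in(1,\beta)$.

The same holds if $F$ satisfies Assumption 1 and $|F-F^n|\le g^n$, where each $F^n$ satisfies Assumption 2 and $g^n\to0$ in $M_G^\beta$.
\end{theorem}

For the proof we enlarge $L$ so that it serves for $F$, $\Phi$ and $f_0$. We may take $\theta=2/3$ in case (a), $\theta\le2/3$ in case (b) and $\theta=1/2$ in case (c). Put $L'=L$ in case (c) and $L'=0$ otherwise. \emph{Until the end of the proof, $C$ denotes constants which depend only on $d,\underline\sigma,\overline\sigma,L,\ell$.}

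\subsection{Cylinder equations}

Fix $[a,b]\subset[0,T]$ and $\zeta\in Lip(\Omega_b)$ with $|\zeta|\le1$. Let $\mathrm{Lip}(\zeta)$ be its Lipschitz constant for the supremum norm. Let $H(t,\omega,z,\gamma)$ satisfy Assumption 1 with $H(t,\omega,0,0)=0$. Suppose that, for some constant $A$, all $\|\omega-\omega'\|_t\le1$ and all $1\le\mu\le2$,
\begin{align}
|H(t,\omega,z,\gamma)-H(t,\omega',z,\gamma)|&\le\|\omega-\omega'\|_t^\theta(\ell|z|+\ell|\gamma|+A),\label{P2}\\
\mu H(t,\omega,z/\mu,\gamma/\mu)&\le H(t,\omega,z,\gamma)+(\mu-1)(C|z|+\Theta).\label{P3}
\end{align}
Here $\Theta=C|\gamma|$ in case (a), $\Theta=A$ in case (b) and $\Theta=0$ in case (c).

Take a partition $0=t_0<\dots<t_n=b$ which contains $a$ and the times on which $\zeta$ depends. Write $\mathbf B_k=(B_{t_1},\dots,B_{t_k})$ and $\zeta=\varphi(\mathbf B_n)$. For $\bx\in(\R^d)^k$, let $\omega^{\bx}$ be the piecewise linear path through the points $(t_i,x_i)$, stopped at $t_k$. For $t_k\ge a$ put
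\[
H_k(\bx,z,\gamma)=\frac1{t_{k+1}-t_k}\int_{t_k}^{t_{k+1}}H(s,\omega^{\bx},z,\gamma)ds .
\]
These functions inherit (H2), (\ref{P2}) and (\ref{P3}), with $|\bx-\bx'|_\infty=\max_i|x_i-x_i'|$ as the distance. For $N>0$ we truncate them by a min--max formula of the type used in \cite{Ev}:
\begin{align*}
H_k^+(\bx,z,\gamma)&=\min_{|z'|,|\gamma'|\le N}\{H_k(\bx,z',\gamma')+G(\gamma-\gamma')+L|z-z'|\}+L'|z|,\\
H_k^-(\bx,z,\gamma)&=\max_{|z'|,|\gamma'|\le N}\{H_k(\bx,z',\gamma')-G(\gamma'-\gamma)-L|z-z'|\}-L'|z| .
\end{align*}
By (H2), $H_k^\pm=H_k\pm L'|z|$ for $|z|,|\gamma|\le N$. The functions $H_k^\pm$ are Lipschitz in $(z,\gamma)$ and non-decreasing in $\gamma$. They are uniformly continuous in $\bx$, \emph{uniformly in} $(z,\gamma)$.

Define $v_k^\pm(t,\bx,x)$ backwards in $k$ as the bounded viscosity solutions of
\begin{gather*}
\partial_tv_k^\pm+H_k^\pm(\bx,\partial_xv_k^\pm,\partial_x^2v_k^\pm)=0\qquad(t<t_{k+1}),\\
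v_k^\pm(t_{k+1},\bx,x)=v_{k+1}^\pm(t_{k+1},(\bx,x),x),
\end{gather*}
where the right-hand side is $\varphi(\bx,x)$ for $k=n-1$. By (A4) they are uniformly continuous in all variables, and $|v_k^\pm|\le1$. They define continuous processes $v_t^\pm=v_k^\pm(t,\mathbf B_k,B_t)$, $t\in[t_k,t_{k+1}]$, with $v_b^\pm=\zeta$.

\begin{lemma}\label{lem:gap}
There is a constant $K=K(d,\underline\sigma,\overline\sigma,L,\ell)$ with the following property. For all $A$ and $\zeta$ there is $N$ such that, for every partition,
\[
v_t^+-v_t^-\le\tfrac14+K(b-a),\qquad a\le t\le b .
\]
\end{lemma}

\begin{proof}
For small $r\in(0,1)$ put $\eps=r^\theta$ and $\kappa=r^{4\theta-2}/16$. In all three cases
\begin{equation}\label{scales}
\frac{\eps^4}{\kappa r^2}=16,\qquad\frac{\eps^2}\kappa\le16,\qquad\frac{L'^2}\kappa\le16L^2 .
\end{equation}
In case (a) we also have $\kappa\le\eps$, and in case (b) $\kappa\to0$ as $r\to0$. We take $r$ so small that $\mathrm{Lip}(\zeta)r\le1/8$, $\eps A\le1$ and, in case (b), $\kappa A\le1$. One more smallness condition appears below.

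Let $\phi(y)=y+\frac\kappa2(y+1)^2$ and $V_k=\phi(v_k^+)$. Then $v_k^+\le V_k\le v_k^++\frac18$. For a number $\nu>0$ chosen below, put
\[
\psi(x)=-\nu\log(1-|x|^2/r^2),\qquad|x|<r .
\]
Its derivatives satisfy $\partial_x^2\psi>0$ and
\begin{equation}\label{psi}
|\partial_x\psi|=\frac{2\nu|x|}{r^2-|x|^2},\qquad
|\partial_x^2\psi|=\frac{2\nu(r^2+|x|^2)}{(r^2-|x|^2)^2}\le\frac{2\nu}{r^2}+\frac3{2\nu}|\partial_x\psi|^2 .
\end{equation}
We prove by backward induction on $k$ that
\begin{equation}\label{claim}
V_k(t,\bx,x)-v_k^-(t,\bx',x')\le\psi(x-x')+\tfrac14+K(b-t)
\end{equation}
whenever $t\in[t_k,t_{k+1}]$, $|\bx-\bx'|_\infty\le r$ and $|x-x'|<r$. The lemma is the case $\bx=\bx'$, $x=x'$.

At $t=t_{k+1}$ we have $|(\bx,x)-(\bx',x')|_\infty\le r$. So (\ref{claim}) follows from the induction hypothesis, or from the choice of $r$ if $k=n-1$. Suppose that (\ref{claim}) fails for some fixed $\bx,\bx'$. Subtract the right side from the left, and subtract also $\delta\sqrt{1+|x|^2}+\delta/(t-t_k)$. For small $\delta$ the result has a positive maximum at an interior point $(t,x,x')$.

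At this point $\psi\le3$. Hence $z=\partial_x\psi(x-x')$ and $Q=\partial_x^2\psi(x-x')$ are bounded in terms of $r$ and $\nu$ only. By (A5) there are a closed superjet $(q,z,X)$ of $V_k-\delta\sqrt{1+|x|^2}$ and a closed subjet $(q',z,X')$ of $v_k^-$ such that $q'-q\ge K$, $|X|,|X'|\le4|Q|$ and
\begin{equation}\label{matrix}
X\xi_1\cdot\xi_1-X'\xi_2\cdot\xi_2\le2|Q|\,|\xi_1-\xi_2|^2\qquad(\xi_1,\xi_2\in\R^d).
\end{equation}
Put $\mu=\phi'(v_k^+)\in[1,1+2\kappa]$. Up to errors $o(1)$ as $\delta\to0$, the corresponding superjet of $v_k^+$ is $\mu^{-1}(q,z,X-\kappa\mu^{-2}zz^\top)$. Choose $N$, depending only on $r$ and $\nu$, so large that the space components of these jets of $v_k^\pm$ are bounded by $N$. The truncations are then inactive. By (\ref{ell}) and (\ref{P3}), the two viscosity inequalities give
\begin{align*}
0&\le q+H_k(\bx,z,X)+2\kappa(C|z|+\Theta)-\tfrac{\lambda\kappa}4|z|^2+L'|z|+o(1),\\
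0&\ge q'+H_k(\bx',z,X')-L'|z| .
\end{align*}
In every case $\kappa\Theta\le C\eps|X|+1$. Also $X\le X'$ by (\ref{matrix}). Subtracting, and using (\ref{P2}), (H2) and (\ref{ell}), we get
\begin{equation}\label{Kineq}
K\le\big[C_1\eps|X|-\lambda\tr(X'-X)\big]+C(\kappa+\eps+L')|z|-\tfrac{\lambda\kappa}4|z|^2+3+o(1),
\end{equation}
where $C_1$ is a constant of type $C$.

Apply (\ref{matrix}) to $\xi_1=(1\pm s)e$ and $\xi_2=e$, with $|e|=1$ and $0<s\le1$. This gives $(s^2\pm2s)Xe\cdot e\le\tr(X'-X)+2s^2|Q|$, and hence
\[
s|X|\le\tr(X'-X)+2s^2|Q| .
\]
Take $r$ so small that $s=C_1\eps/\lambda\le1$. The bracket in (\ref{Kineq}) is then at most $C_2\eps^2|Q|$, with $C_2=2C_1^2/\lambda$. Now choose $\nu=12C_2\eps^2/(\lambda\kappa)$. By (\ref{psi}) and Young's inequality,
\begin{align*}
C_2\eps^2|Q|&\le\frac{\lambda\kappa}8|z|^2+C\frac{\eps^4}{\kappa r^2},\\
C(\kappa+\eps+L')|z|&\le\frac{\lambda\kappa}8|z|^2+C\frac{\kappa^2+\eps^2+L'^2}\kappa .
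\end{align*}
By (\ref{scales}), inequality (\ref{Kineq}) becomes $K\le C+o(1)$. This is a contradiction if $K$ is a larger constant.
\end{proof}

The first identity in (\ref{scales}) explains the two exponents. In general we need $\kappa\le\eps$, which forces $\theta\ge2/3$. For convex generators $\kappa$ may stay constant, which allows $\theta=1/2$.

\begin{lemma}\label{lem:smooth}
Fix $N$ and the partition. For every $\delta>0$ there are processes $U^\pm$, with bounded initial values and coefficients as in Lemma \ref{lem:feedback}, such that
\[
\Big\|\sup_t|U_t^\pm-v_t^\pm|\Big\|_\beta\le\delta,\qquad\Big\|\int_a^b\rho_t^\pm dt\Big\|_\beta\le\delta,
\]
where $\rho_t^\pm=\big[\pm\big(\alpha_t^\pm+H_k^\pm(\mathbf B_k,Z_t^\pm,\eta_t^\pm)\big)\big]^+$ on $(t_k,t_{k+1}]$.
\end{lemma}

\begin{proof}
We construct $U^+$. For $U^-$, apply the same argument to $-v^-$.

\emph{Step 1: a fixed parameter.} Fix $k$, $\bx$ and $\eps>0$, and write $h=H_k^+(\bx,\cdot,\cdot)$. Take an inf-convolution of $v_k^+(\cdot,\bx,\cdot)$ in $(t,x)$ and shift it slightly in time. We obtain a bounded, Lipschitz, semiconcave supersolution $w$ near $[t_k,t_{k+1}]\times\R^d$, uniformly within $\eps/2$ of $v_k^+$; see \cite[Appendix]{CIL}. The distribution $\partial_x^2w$ is the sum of a non-positive singular measure and a locally integrable function $\Gamma$ which is bounded above. By Alexandrov's theorem, $\partial_tw+h(\partial_xw,\Gamma)\le0$ a.e.

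Let $w_j=w*\varrho_j\in C_b^\infty$ be standard mollifications. Then $\partial_x^2w_j\le\Gamma*\varrho_j$. Since $h$ is monotone, the functions
\[
\mathfrak r_j=\big[\partial_tw_j+h(\partial_xw_j,\partial_x^2w_j)\big]^+
\]
are uniformly bounded and tend to $0$ a.e. Apply Krylov's estimate (A3) on a large ball, and use boundedness outside it. This gives $\E[\int\mathfrak r_j(t,B_t)dt]\to0$, and by boundedness also $\|\int\mathfrak r_j(t,B_t)dt\|_\beta\to0$.

\emph{Step 2: pasting.} For each $k$ choose finitely many disjoint boxes $O\subset(\R^d)^k$ with two properties. Their union contains $\mathbf B_k$ with probability at least $1-\eps$ under every $P\in\mathcal P$. On each box, $v_k^+$ and $H_k^+$ vary with $\bx$ by at most $\eps$, uniformly in the other variables. Step 1, applied at the centre of $O$, gives a function $w_O\in C_b^\infty$ within $\eps$ of $v_k^+$ at that centre. We choose these functions so that the sum of the $L^\beta$-norms of their integrated residuals is at most $\eps$. Put
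\[
\tilde U_t=\sum_O1_O(\mathbf B_k)\,w_O(t,B_t),\qquad t\in(t_k,t_{k+1}].
\]
By (A3), the It\^o coefficients of $\tilde U$ on these intervals are bounded elements of $M_G^1$. Outside the boxes the residual is $H_k^+(\mathbf B_k,0,0)=0$. Hence $\|\int\rho^+dt\|_\beta\le(T+1)\eps$. Moreover $\|\sup|\tilde U-v^+|\|_\beta\le2\eps+(n\eps)^{1/\beta}$.

Let $U^+$ be $\tilde U$ with its jumps at the times $t_k$ removed. Since $v^+$ is continuous, $\sup|U^+-v^+|\le(2n+1)\sup|\tilde U-v^+|$. As $n$ is fixed, a small $\eps$ gives the result.
\end{proof}

\subsection{Proof of the existence theorem}

Fix $\tau>0$ such that $e^{L\tau}\big(\frac14+(K+2L)\tau\big)\le\frac12$.

\begin{proposition}\label{prop:half}
Let $b-a\le\tau$, let $Y$ be a regular solution on $[a,b]$, and let $\zeta\in Lip(\Omega_b)$ with $|\zeta|\le1$. For all $M,\delta>0$ there is a regular solution $Y'$ on $[a,b]$ such that
\[
\big\|\big(|Y_b'-Y_b-M\zeta|-M/2\big)^+\big\|_\beta\le\delta .
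\]
\end{proposition}

\begin{proof}
Let $(Z,\eta)$ be the control of $Y$, and put
\[
\tilde F(t,y,z,\gamma)=M^{-1}\big[F(t,Y_t+My,Z_t+Mz,\eta_t+M\gamma)-F(t,Y_t,Z_t,\eta_t)\big].
\]
This generator satisfies Assumption 1 and vanishes at the origin. If $\tilde Y$ is a regular solution for $\tilde F$, then $Y'=Y+M\tilde Y$ is one for $F$. Below, ``small'' means as small as we wish in $\|\cdot\|_\beta$. The choices are made in the order in which they appear.

\emph{Step 1.} Approximate $(Y,Z,\eta)$ in $M_G^\beta$ by step processes $(\bar y,\bar z,\bar\gamma)$, and put
\[
H(t,\omega,z,\gamma)=M^{-1}\big[\Phi(t,\omega,\bar y_t,\bar z_t+Mz,\bar\gamma_t+M\gamma)-\Phi(t,\omega,\bar y_t,\bar z_t,\bar\gamma_t)\big].
\]
Then $|\tilde F-H|\le2L|y|+L'|z|+e_t$, with $\int e\,dt$ small. The step processes are bounded and Lipschitz in $\omega$. So (\ref{holder}) gives (\ref{P2}), with the same $\ell$ and with $A$ depending on $M,\bar y,\bar z,\bar\gamma$.

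To check (\ref{P3}), note first that $\mu H(z/\mu,\gamma/\mu)\le\mu H(z,\gamma/\mu)+L(\mu-1)|z|$. Case (a) now follows from the Lipschitz property and $H(0,0)=0$. In case (c), convexity gives $\mu H(z,\gamma/\mu)\le H(z,\gamma)+(\mu-1)H(z,0)$, and $H(z,0)\le L|z|$. In case (b), with $z'=\bar z+Mz$,
\[
\mu\Phi(\bar y,z',\bar\gamma+M\gamma/\mu)\le\Phi(\bar y,z',\bar\gamma+M\gamma)+(\mu-1)\big[G(\bar\gamma)+\ell(1+|\bar y|+|z'|)\big].
\]
Also $\Phi(\bar y,\bar z,\bar\gamma)$ is bounded, because (b) implies $|\Phi(\cdot,0,0,0)|\le\ell$. So (\ref{P3}) holds after enlarging $A$.

\emph{Step 2.} Take $N$ from Lemma \ref{lem:gap}. On $(t_k,t_{k+1}]$ put
\[
e_t'=\sup_{|z|,|\gamma|\le N}|H(t,B,z,\gamma)-H_k(\mathbf B_k,z,\gamma)| .
\]
We claim that $\int e'dt$ is small if the mesh is small. By the Lipschitz property and boundedness, it suffices to consider one pair $(z,\gamma)$ and the norm $\E\int|\cdot|dt$. In this norm the time averages of $H(\cdot,z,\gamma)$ over the partition converge to it. Indeed, averaging is a contraction, and the assertion is clear for step processes. By (\ref{P2}), replacing the path by $\omega^{\mathbf B_k}$ causes a bounded error controlled by the modulus of continuity of $B$. That modulus tends to zero in probability, uniformly over $\mathcal P$. This proves the claim.

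By (H2) and the definition of $H_k^\pm$, for \emph{all} $(y,z,\gamma)$,
\[
H_k^--2L|y|-e-e'\le\tilde F\le H_k^++2L|y|+e+e' .
\]

\emph{Step 3.} Take $U^\pm$ from Lemma \ref{lem:smooth}. Since $|v^\pm|\le1$, they satisfy the hypothesis of Lemma \ref{lem:feedback} for $\tilde F$, with $g=2L+g'$ and $\int g'dt$ small. By Lemma \ref{lem:gap}, $\Delta\le\frac14+K\tau$ up to a small term. Also $U_b^\pm-\zeta$ is small. Lemma \ref{lem:feedback} therefore gives a regular solution $\tilde Y$ with
\[
|\tilde Y_b-\zeta|\le e^{L\tau}\big(\tfrac14+K\tau+2L\tau\big)\le\tfrac12
\]
up to a small term. Take $Y'=Y+M\tilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b-a\le\tau$ and $\xi\in L_G^\beta(\Omega_b)$. Put
\[
m(M)=\inf_Y\big\|(|\xi-Y_b|-M)^+\big\|_\beta ,
\]
where $Y$ runs over the regular solutions on $[a,b]$. Given $Y$, let $\zeta_0$ be the truncation of $(\xi-Y_b)/M$ to $[-1,1]$. Then $|\xi-Y_b-M\zeta_0|=(|\xi-Y_b|-M)^+$. Approximate $\zeta_0$ in $L_G^\beta$ by $\zeta\in Lip(\Omega_b)$ with $|\zeta|\le1$, and apply Proposition \ref{prop:half}. We obtain $m(M/2)\le m(M)$.

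Since $\xi-Y_b\in L_G^\beta$, we have $m(M)\to0$ as $M\to\infty$. Hence $m(M)=0$ for every $M>0$. So the terminal values of regular solutions on $[a,b]$ are dense in $L_G^\beta(\Omega_b)$.

Suppose that density holds on $[0,a]$ and on $[a,b]$. Approximate $\xi$ by $Y_b^2$, with $Y^2$ regular on $[a,b]$. Then approximate $Y_a^2$ by $Y_a^1$, with $Y^1$ regular on $[0,a]$. Start from $Y_0^1$ and concatenate the two controls. By Gronwall's lemma, the resulting solution ends within $e^{LT}|Y_a^1-Y_a^2|$ of $Y_b^2$. Finitely many such steps give density on $[0,T]$.

If $|F-F^n|\le g^n$, regular solutions for $F$ and $F^n$ with the same initial value and control differ by at most $e^{LT}\int g^ndt$. So density passes to the limit.

Finally, choose regular solutions with $Y_T^n\to\xi$ in $L_G^\beta$. By (\ref{stab}) they form a Cauchy sequence in $S_G^p$ for every $p<\beta$. The limit is a weak solution, and it is unique by Theorem \ref{thm:uniq}.
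\end{proof}

\subsection{Examples and applications}

\begin{example}
Take $d=1$ and $\Phi=G$ in case (c). Then $f_0$ is any generator allowed in \cite{HJPS}. Regular solutions solve the $G$-BSDE of that paper, so its stability estimate identifies our weak solution with the weak solution of \cite[Section 5]{PS}.

For $\eta\in M_G^\beta$, the generators $G(\gamma+\eta_t)$ and $\frac12[G(\gamma+\eta_t)+G(\gamma-\eta_t)]$ are covered by the last part of Theorem \ref{thm:main}: approximate $\eta$ by step processes. In the examples of \cite[Section 4]{PS}, solvability of these equations is a hypothesis.
\end{example}

\begin{example}
A generator $F=F(\gamma)$ gives a well-posed problem if and only if it is dominated by $G$. This follows from case (a) and Proposition \ref{prop:dom}. Case (b) covers the Isaacs generators
\[
\Phi=\inf_i\sup_j\big\{\tfrac12\ba^{ij}(t,\omega):\gamma+g^{ij}(t,\omega,y,z)\big\},\qquad\ba^{ij}\in\Sigma ,
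\]
provided that $\Phi$ satisfies (H1) and (\ref{holder}) with $\theta>1/2$, and the $g^{ij}$ are uniformly Lipschitz in $(y,z)$ and uniformly bounded at $(0,0)$.
\end{example}

\begin{corollary}\label{cor:sde}
Let $\ba(t,\omega)$ be continuous, adapted, bounded, uniformly positive definite and uniformly $\frac12$-H\"older in $\omega$. Then there is at most one law on $\Omega$ under which $B$ is a martingale with $d\qv_t=\ba(t,B)dt$.
\end{corollary}

\begin{proof}
Choose $\Sigma$ containing the range of $\ba$, and apply case (c) to $F=\frac12\ba:\gamma$. Under any such law $P$, regular solutions are martingales. Hence $E_P[\xi]=u_0$ for every $\xi\in Lip(\Omega_T)$.
\end{proof}

For bounded equations without drift, this adds the endpoint to the range $\theta>1/2$ of \cite{KS}.

\section{Optimality of the H\"older exponents}

\begin{theorem}\label{thm:sharp}
Let $d=1$ and $\underline\sigma<\overline\sigma$. In each of the following cases there are a generator $F(t,\omega,\gamma)$ satisfying Assumption 1 and a terminal value $\xi\in Lip(\Omega_T)$ for which (\ref{PPDE}) has no weak solution, for any $p>1$:

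(i) $F$ is linear in $\gamma$ and satisfies (\ref{holder}) for every $\theta<1/2$;

(ii) $F$ satisfies (\ref{holder}) for every $\theta<2/3$.
\end{theorem}

As in Tsirelson's example \cite{Ts}, information is passed along a sequence of time intervals which accumulates at $0$. The functional $\xi_{j+1}$ of one interval perturbs the generator on the next interval very slightly, and $\xi_j$ detects this perturbation.

After scaling $B$ we may assume $\underline\sigma^2=1-4\mu$ and $\overline\sigma^2=1+4\mu$. Then $G(\gamma)=\frac12\gamma+2\mu|\gamma|$, so (H2) holds whenever $F-\frac12\gamma$ is $2\mu$-Lipschitz in $\gamma$. In this section $C,c>0$ depend only on $\mu$ and $T$. The integer $j_0$ is large, and $j\ge j_0$.

Put $s_j=Tj_0/j$, and divide $I_j=(s_{j+1},s_j]$ into $m=2^j$ steps of length $h$. Let $\Delta_1,\dots,\Delta_m$ be the increments of $B$ over these steps, and put
\[
X_k=\tfrac12(\Delta_k^2/h-1),\qquad x_k=\min(X_k,J),\qquad J=j^2 .
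\]
The sub-Gaussian tails of $B$ give $\E[X_k-x_k]\le\nu:=Ce^{-cj^2}$. Each $x_k$ is $2\sqrt{(2J+1)/h}$-Lipschitz in $\omega$. Hence
\begin{equation}\label{lipS}
x_1+\dots+x_k\quad\text{is }Cj^2m^{3/2}\text{-Lipschitz in }\omega\qquad(k\le m).
\end{equation}
Write $\mathrm{cl}(y)=\min(1,y^+)$. In both examples $\xi=\xi_{j_0}$. Also $|F|\le C|\gamma|$, and $F(\cdot,\gamma)$ is a step process on each $[s_n,T]$, so (H1) holds. We shall contradict the fact that every $u\in S_G^p$ satisfies
\begin{equation}\label{cont0}
\E|u_{s_j}-u_0|\to0\qquad(j\to\infty),
\end{equation}
where $u_0$ is a constant.

\subsection{The linear equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Put $\eps_j=j2^{-j/2}$ and
\[
\xi_j=\mathrm{cl}\Big(\frac{3(x_1+\dots+x_m)}{\eps_jm}-1\Big),\qquad F=\big(\tfrac12+\eps_j\xi_{j+1}\big)\gamma\quad\text{on }I_j .
\]
By (\ref{lipS}), $\xi_j$ is $Cj2^j$-Lipschitz, with values in $[0,1]$. So the $\theta$-H\"older constant of $\eps_j\xi_{j+1}$ is at most $Cj^22^{-j(1/2-\theta)}$. This is bounded in $j$ when $\theta<1/2$.

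Let $\iota\in\{0,1\}$. If $B$ has variance rate $1+2\eps_j\iota$ on $I_j$, then the $X_k$ are i.i.d.\ with mean $\eps_j\iota$. By Chebyshev's inequality, $\xi_j=\iota$ outside an event of probability at most $C/(\eps_j^2m)+Cme^{-cj^2}\le C/j^2$.

Let $P^{n,\iota}$ have variance rate $1$ before $s_{n+1}$, rate $1+2\eps_n\iota$ on $I_n$, and rate $1+2\eps_j\xi_{j+1}$ on $I_j$ for $j<n$. Then $P^{n,\iota}(\xi=\iota)\ge1-\sum_{j\ge j_0}C/j^2\ge3/4$.

Regular solutions are $P^{n,\iota}$-martingales on $[s_n,T]$. By Lemma \ref{lem:reg}, so is a weak solution $u$. Then (\ref{cont0}) gives $E_{P^{n,\iota}}[\xi]\to u_0$ for both values of $\iota$. Thus $3/4\le u_0\le1/4$, a contradiction.
\end{proof}

Weak limit points of $P^{n,0}$ and $P^{n,1}$ are two different solutions of the same martingale problem. So uniqueness in law can also fail below the exponent $1/2$ of Corollary \ref{cor:sde}, with coefficients piecewise constant in time.

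\subsection{The non-convex equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
On $I_j$ we use the parameters
\[
w=j^5,\qquad D=j^7,\qquad R=j^9,\qquad\eps=2R/m\le\mu ,
\]
and the walk $S_k=D+x_1+\dots+x_k$. With $\vartheta(q)=\min(|q|,|q-1|)$, put
\begin{gather*}
\xi_j=\mathrm{cl}\Big(1+\max_{k\le m}\min\big(S_k-R,\ \min_{i\le k}S_i\big)\Big),\\
F=\tfrac12\gamma+\frac{\mu}{Rh}\vartheta(Rh\gamma)+\eps\,\xi_{j+1}|\gamma|\quad\text{on }I_j .
\end{gather*}
Thus $\xi_j=1$ if the walk reaches $[R,\infty)$ before $(-\infty,0]$. If $\xi_j>0$, the walk reaches $(R-1,\infty)$ before $(-\infty,-1]$. By (\ref{lipS}), the $\theta$-H\"older constant of $\eps\xi_{j+1}$ is at most $Cj^{11}2^{-j(1-3\theta/2)}$. This is bounded in $j$ when $\theta<2/3$.

Suppose that $u$ is a weak solution. Constants are solutions, so $0\le u\le1$ by Theorem \ref{thm:uniq}. Put $\delta_j=\sum_{j_0\le i<j}3/i^2\le1/4$. We prove by induction that there are Lipschitz functions $\underline g_j\ge0$ and $\overline g_j\le1$ on $[0,1]$ with
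\begin{equation}\label{ind}
\underline g_j(\xi_j)\le u_{s_j}\le\overline g_j(\xi_j),\qquad\overline g_j(0)\le\delta_j,\qquad\underline g_j(1)\ge1-\delta_j .
\end{equation}
For $j=j_0$, take the identity for both. Assume (\ref{ind}) for $j$.

\emph{Step 1: reduction to a deterministic game.} Let $(t,t+h]$ be a step of $I_j$, with increment $\Delta$, and let $\gamma$ be a constant. For a regular solution $Y$, the variable $\mathcal Y=Y_{t+h}-\frac12\gamma\Delta^2+hF(\gamma)$ equals
\[
Y_t+\int_t^{t+h}\big(Z_s-\gamma(B_s-B_t)\big)dB_s+\frac12\int_t^{t+h}(\eta_s-\gamma)d\qv_s-\int_t^{t+h}\big(F(\eta_s)-F(\gamma)\big)ds .
\]
By (H2) and (A1), $-\E_t[-\mathcal Y]\le Y_t\le\E_t[\mathcal Y]$. These inequalities pass to $u$ by Lemma \ref{lem:reg}. For $\gamma=q/(Rh)$ and the $(k+1)$-th step,
\[
R\big(hF(\gamma)-\tfrac12\gamma\Delta^2\big)=\pi(\xi_{j+1},q)-qX_{k+1},\qquad\pi(\iota,q):=\mu\vartheta(q)+\eps\iota|q| .
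\]
Regard $\xi_j$ as a function of $(x_1,\dots,x_m)\in[-J,J]^m$. Define Lipschitz functions of $(\iota,x_1,\dots,x_k)$, $\iota\in[0,1]$, by $\overline V_m=R\,\overline g_j(\xi_j)$, $\underline V_m=R\,\underline g_j(\xi_j)$ and
\begin{align*}
\overline V_k&=\min_{|q|\le R}\ \max_{|x_{k+1}|\le J}\{\overline V_{k+1}-qx_{k+1}+\pi(\iota,q)\},\\
\underline V_k&=\max_{|q|\le R}\ \min_{|x_{k+1}|\le J}\{\underline V_{k+1}-qx_{k+1}+\pi(\iota,q)\}.
\end{align*}
This is a game of the kind used in \cite{KoSe}. Replacing $X_{k+1}$ by $x_{k+1}$ costs at most $R\nu$ per step. Backward induction on $k$, using rational $q$, gives
\begin{equation}\label{game}
\underline V_0(\xi_{j+1})/R-m\nu\le u_{s_{j+1}}\le\overline V_0(\xi_{j+1})/R+m\nu .
\end{equation}
To bound $\overline V_0$ or $\underline V_0$, we choose $q_k$ as a function of $x_1,\dots,x_k$ and estimate the total payoff, which is the terminal value plus $\sum_k(\pi(\iota,q_k)-q_kx_{k+1})$.

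\emph{Step 2: the case $\iota=0$.} Let $\tau$ be the first $k$ with $S_k\notin(-1,R-1]$, or $m$ if there is none. Play $q=1$ before $\tau$ and $q=0$ afterwards. Since $\pi(0,0)=\pi(0,1)=0$, the payoff is $R\,\overline g_j(\xi_j)-S_\tau+D$. If $\xi_j>0$, then $S_\tau>R-1$. If $\xi_j=0$, then $\overline g_j(\xi_j)\le\delta_j$ and $S_\tau\ge-1-J$. Therefore
\begin{equation}\label{up}
\overline V_0(0)\le R\delta_j+D+J+1\le R\delta_j+2D .
\end{equation}

\emph{Step 3: the case $\iota=1$.} Put $\Psi(y)=-w\log(e^{-y/w}+e^{-R/w})$. This function is concave, and $0\le\min(y,R)-\Psi(y)\le w$. Let $b_k$ decrease linearly from $b_0=R-2D$ to $b_m=-R$, so that $b_k-b_{k+1}\le\eps$. Define
\[
\phi_k(s)=\Psi(s+b_k)-Re^{-s/w}.
\]
For $s>0$ write $\alpha=1-\Psi'(s+b_{k+1})\in(0,1)$ and $\varrho=(R/w)e^{-s/w}$. Put $q=\phi_{k+1}'(s)=1-\alpha+\varrho\in(0,R]$ and $\chi=\alpha(1-\alpha)+\varrho$. We need three estimates.

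First, $\phi_{k+1}''(s)=-\chi/w$, and $\chi$ changes by a factor less than $3$ when $s$ moves by at most $J\le w$. Since $3J^2/(2w)\le\mu$,
\[
\phi_{k+1}(s+x)-qx\ge\phi_{k+1}(s)-\mu\chi\qquad(|x|\le J).
\]
Second, concavity of $\Psi$ gives $\phi_k(s)\le\phi_{k+1}(s)+\eps(1-\alpha)\le\phi_{k+1}(s)+\eps q$.

Third, $\vartheta(q)\ge\chi-2\min(\alpha,\varrho)$. To see this, use that $\vartheta$ is $1$-Lipschitz, and compare with $\vartheta(1-\alpha)\ge\alpha(1-\alpha)$ if $\varrho\le\alpha$, and with $\vartheta(1+\varrho)=\varrho$ otherwise. Moreover $\alpha\le e^{(s-2D)/w}$, so $\min(\alpha,\varrho)\le\sqrt{\alpha\varrho}\le j^2e^{-j^2}$.

Together, these estimates give
\[
\phi_{k+1}(s+x)-qx+\pi(1,q)\ge\phi_k(s)-j^2e^{-j^2}\qquad(s>0,\ |x|\le J).
\]
Now let $\tau$ be the first $k$ with $S_k\notin(0,R)$, or $m$ if there is none. Play $q_k=\phi_{k+1}'(S_k)$ before $\tau$ and $q_k=0$ afterwards. If $S_\tau\ge R$, then $\xi_j=1$ and $\phi_\tau(S_\tau)\le R$. Otherwise either $S_\tau\le0$, or $\tau=m$ and $S_m<R$; in both cases $\phi_\tau(S_\tau)\le0$. So we always have $R\,\underline g_j(\xi_j)\ge\phi_\tau(S_\tau)-R\delta_j$. Summing the one-step inequality and using $\phi_0(D)\ge R-D-w-1$, we obtain
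\begin{equation}\label{low}
\underline V_0(1)\ge\phi_0(D)-mj^2e^{-j^2}-R\delta_j\ge R(1-\delta_j)-2D .
\end{equation}

\emph{Step 4: conclusion.} Put $\overline g_{j+1}=\min(1,\overline V_0/R+m\nu)$ and $\underline g_{j+1}=(\underline V_0/R-m\nu)^+$. Since $2D/R+m\nu\le3/j^2$, inequalities (\ref{game}), (\ref{up}) and (\ref{low}) give (\ref{ind}) for $j+1$.

Under the constant variance $\overline\sigma^2$, the $x_k$ are i.i.d., bounded by $J$, and have mean at least $\mu$. Hoeffding's inequality gives
\[
P(\xi_j\ne1)\le\sum_{k\le m}P(S_k\le k\mu/2)\le me^{-\mu D/(2J^2)}\to0 .
\]
Under the constant variance $\underline\sigma^2$ their mean is at most $-2\mu$, and likewise
\[
P(\xi_j\ne0)\le\sum_{k\le m}P(S_k>R-1)\le me^{-2\mu(R-1-D)/J^2}\to0 .
\]
By (\ref{ind}) and (\ref{cont0}), $u_0\ge3/4$ and $u_0\le1/4$, a contradiction.
\end{proof}

\section{Appendix: Results used in the proofs}

\begin{description}
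\item[(A1)] \cite{P19} For $Z\in H_G^1$ and $\eta\in M_G^1$, the process $I_t(Z,\eta)-\int_a^tG(\eta_s)ds$ is a $G$-martingale.

\item[(A2)] \cite{S11} For $1\le p<\beta$ and $X\in L_G^\beta(\Omega_T)$, we have $\E[\sup_t\E_t[|X|^p]]\le C_{p,\beta}\|X\|_\beta^p$. The supremum is taken over rational $t$.

\item[(A3)] \cite[Chapter 2]{Kr} For Borel $g\ge0$, we have $\E[\int_0^Tg(t,B_t)dt]\le C\|g\|_{L^{d+1}([0,T]\times\R^d)}$, with $C=C(d,T,\underline\sigma,\overline\sigma)$.

For $t>0$ and a box $O$, we have $1_O(B_t)\in L_G^p$ for all $p$; see \cite{HWZ}. Indeed, put $\alpha=\underline\sigma^2/(2\overline\sigma^2)$ and $\varrho_s=\eps^2+t-s$. By It\^o's formula, $\varrho_s^{-\alpha}\exp(-(B_s^i-x)^2/(2\overline\sigma^2\varrho_s))$ is a supermartingale under each $P\in\mathcal P$. Hence $P(|B_t^i-x|\le\eps)\le C(\eps^2/t)^\alpha$, and $1_O(B_t)$ is a limit of Lipschitz functions of $B_t$.

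\item[(A4)] \cite{GGIS,CIL} Let $h(z,\gamma)$ be Lipschitz and non-decreasing in $\gamma$, with $h(0,0)=0$. For bounded uniformly continuous terminal data at time $b$, the equation $\partial_tv+h(\partial_xv,\partial_x^2v)=0$ has a unique bounded uniformly continuous viscosity solution on $(-\infty,b]\times\R^d$, and the comparison principle holds. In particular,
\[
\sup_x|v-v'|(t,x)\le\sup_x|v-v'|(b,x)+(b-t)\sup|h-h'| .
\]

\item[(A5)] \cite[Theorem 8.3]{CIL} Let $V$ and $w$ be a continuous subsolution and a continuous supersolution of backward parabolic equations with continuous Hamiltonians. Suppose that $V(t,x)-w(t,x')-\psi(x-x')-k(t)$ has an interior local maximum, where $\psi,k$ are smooth and $Q=\partial_x^2\psi>0$. Then there are a closed parabolic superjet $(q,\partial_x\psi,X)$ of $V$ and a closed parabolic subjet $(q',\partial_x\psi,X')$ of $w$ such that $q-q'=k'(t)$ and
\[
-4|Q|I\le\begin{pmatrix}X&0\\0&-X'\end{pmatrix}\le2\begin{pmatrix}Q&-Q\\-Q&Q\end{pmatrix}.
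\]
This is the cited theorem with its free parameter equal to $1/(2|Q|)$.
\end{description}

\renewcommand{\refname}{\large References}
\end{document}
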